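\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title{The reconstruction problem for the Euler--Poisson system:\\
arbitrary data, bi-Lipschitz flow\\ and non-Lipschitz velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any two probability measures on the torus are joined by a potential solution of the gravitational Euler--Poisson system. The least action is finite exactly when both measures lie in $W^{-4/3,3/2}$, which is always the case in dimension at most three, and the minimizer is then unique. At intermediate times the flow is bi-Lipschitz and the velocity has modulus of continuity $r|\log r|^{1/4}$ on the support of the density. The velocity need not be Lipschitz, even for continuous densities: its difference quotients along trajectories are square integrable in time, and this exponent is optimal.
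\end{abstract}

\section{Introduction}

A pressureless self-gravitating fluid on $\Td=\R^d/\mathbb Z^d$, with unit mass and a neutralizing background, obeys the Euler--Poisson system
\begin{equation}\tag{E-P}
\partial_t\rho+\nabla\cdot(\rho v)=0,\quad
\partial_t(\rho v)+\nabla\cdot(\rho v\otimes v)=-\rho\nabla p,\quad
\Delta p=\rho-1 .
\end{equation}
Cosmologists wish to recover a solution with potential velocity from its initial and final densities \cite{BF}.

\subsection{Definition of the reconstruction problem}

Loeper \cite{Lo} treats this question as a convex minimization.

\begin{problem}\label{pb}
Given probability measures $\rho_0,\rho_T$, minimize
\[
I(\rho,v)=\frac12\int_0^T\Big(\int_{\Td}|v|^2\,d\rho_t+\int_{\Td}|\nabla p|^2\,dx\Big)dt
\]
over the solutions of $\partial_t\rho+\nabla\cdot(\rho v)=0$ joining $\rho_0$ to $\rho_T$, where $\Delta p=\rho-1$. The infimum is denoted by $K$.
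\end{problem}

For $\rho_0,\rho_T\in L^{2d/(d+2)}$ he proves that there is a unique minimizer, that it solves (E-P), and that at intermediate times $\rho$ is bounded and $v$ is log-Lipschitz on a closed set carrying $\rho$, with bounds independent of the data \cite[Theorems 2.2 and 2.3]{Lo}. He remarks that the integrability assumption serves only to make $K$ finite.

\subsection{Motivations}

Two questions remain. The first is which data are allowed: in dimension three the assumption reads $L^{6/5}$, and it excludes point masses, filaments and walls. The second is whether $v$ is Lipschitz, as it is in classical optimal transport at intermediate times. A log-Lipschitz bound by itself gives only a H\"older flow. We answer both questions.

To our knowledge the results of \cite{Lo} have not been improved for $d\ge2$. On the line, Gangbo, Nguyen and Tudorascu \cite{GNT} minimize a related action between arbitrary measures. Liu and Loeper \cite{LL} prove smoothness for an interaction acting at one instant, under a condition that excludes the Coulomb kernel. For local interactions, see \cite{GMST,OPS} for the planning problem and \cite{LS} for density bounds. Cardaliaguet, Munoz and Porretta \cite{CMP} treat a Dirac initial mass for a local interaction in dimension one.

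Several ideas used here come from elsewhere. Calibrated curves and the exchange of two trajectories are those of Mather's theory \cite{Ma,BB}, where the potential is $C^2$. In our setting only its Laplacian is bounded. An $L^2$ bound on a Hessian along geodesics, obtained from a bound on a trace, is central in the work of Colding and Naber \cite{CN}. The passage from a quadratic form bound to an $H^{-1}$ bound is an elementary case of a principle of Maz'ya and Verbitsky \cite{MV}. Building a large strain from many scales is familiar for the incompressible Euler equation \cite{BC,BL}.

\subsection{Organization of the paper}

The results are stated in section 2, and section 3 determines when $K$ is finite. Section 4 contains the key estimate on pairs of minimizing curves. We use it in section 5 to construct the solution and bound its density, and in section 6 to prove regularity and uniqueness. Section 7 gives the counterexample.

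\subsection{Formulation of Problem \ref{pb} on paths}

Let $\Pi$ be a probability measure on $C([0,T];\Td)$ with time marginals $\rho_t$, and set
\[
\A(\Pi)=\frac12\int\!\!\int_0^T|\dot\gamma|^2\,dt\,d\Pi(\gamma)+\frac12\int_0^T\|\nabla p_t\|_2^2\,dt .
\]
By the superposition principle \cite[Theorem 8.2.1]{AGS}, a solution $(\rho,v)$ of the continuity equation with finite kinetic energy is represented by a measure $\Pi$ carried by integral curves of $v$, and then $\A(\Pi)=I(\rho,v)$. Conversely, if $\A(\Pi)<\infty$, let $v(t,x)$ be the conditional mean of $\dot\gamma(t)$ given $\gamma(t)=x$. Jensen's inequality gives $I(\rho,v)\le\A(\Pi)$, with equality only if $\dot\gamma=v(t,\gamma)$ almost everywhere. Thus $K$ is the infimum of $\A$ over the measures $\Pi$ with end marginals $\rho_0,\rho_T$.

\section{Results}

\subsection{Notation}

The distance on $\Td$ is written $|x-y|$, and curves are lifted to $\R^d$ when needed. The Green function $G$ has zero mean and $\Delta G=\delta_0-1$, and $p_t=G*\rho_t$. We fix a smooth radial probability density $\eta$ supported in $B(0,1/2)$, and write $f_r=r^{-d}f(\cdot/r)$ for the dilates of a kernel $f$. We put
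\[
\lambda(t)=\min\{1,t,T-t\}.
\]
Let $\mathcal D_j$ be the set of dyadic cubes $Q\subset\Td$ of side $\ell_Q=2^{-j}$. For a probability measure $\mu$ define
\[
\W(\mu)=\sum_{j\ge0}\sum_{Q\in\mathcal D_j}\mu(Q)^{3/2}\,\ell_Q^{\,2-d/2}\in[1,+\infty].
\]
Wolff's inequality (\cite{HW}, \cite[section 4.5]{AH}), with smoothness $4/3$ and exponent $3$, states that $\W(\mu)$ is comparable to $\|(1-\Delta)^{-2/3}\mu\|_{L^{3/2}}^{3/2}$. So $\W(\mu)<\infty$ means that $\mu$ lies in the Bessel potential space $W^{-4/3,3/2}$.

\subsection{Definition of calibrated solutions}

Let $J$ be a time interval, and let $P$ and $\nabla P$ be continuous on $J\times\Td$. Write
\[
L_{s,t}(\gamma)=\int_s^t\Big(\frac12|\dot\gamma(\tau)|^2-P(\tau,\gamma(\tau))\Big)d\tau .
\]

\begin{defi}
A set $\Gamma$ of curves is \emph{calibrated} for $P$ on $J$ if there is a continuous $\phi$ on $J\times\Td$ such that
\begin{equation}\label{cal}
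\phi(t,\gamma(t))-\phi(s,\gamma(s))\le L_{s,t}(\gamma)
\end{equation}
for all $s<t$ in $J$ and all $H^1$ curves $\gamma$, with equality for $\gamma\in\Gamma$.

A \emph{calibrated solution} of {\rm(E-P)} is a measure $\Pi$ such that $\rho\in L^\infty_{loc}(]0,T[\times\Td)$ and $\supp\Pi$ is calibrated for $p$ on $]0,T[$. The curves of $\supp\Pi$ are its \emph{trajectories}.
\end{defi}

By Lemma \ref{basic} below, a calibrated solution solves (E-P) in the sense of distributions with $v=\nabla\phi$, and minimizes the action on every $[s,t]\subset]0,T[$.

\subsection{Statement of the Theorems}

\begin{theo}\label{T1}
Let $d\ge1$, $T>0$, and let $\rho_0,\rho_T$ be any probability measures on $\Td$.
\begin{enumerate}
\item There is a calibrated solution $\Pi$ joining $\rho_0$ to $\rho_T$ and satisfying the estimates of Theorem \ref{T2}.
\item $K$ is finite if and only if $\rho_0,\rho_T\in W^{-4/3,3/2}$. More precisely, with $C=C(d,T)$,
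\[
C^{-1}\big(\W(\rho_0)+\W(\rho_T)\big)\le 1+K\le C\big(\W(\rho_0)+\W(\rho_T)\big).
\]
\item If $K$ is finite, $\Pi$ is the unique minimizer of $\A$, and $(\rho,\rho v)$ is the unique solution of Problem \ref{pb}.
\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
There are $c,C>0$, depending only on $d$, such that the solution of Theorem \ref{T1} has the following properties for every $t\in]0,T[$.
\begin{enumerate}
\item $\|\rho_t\|_\infty\le C\lambda(t)^{-2}$.
\item Distinct trajectories $\gamma_1,\gamma_2$ do not meet in $]0,T[$. On $I_t=\{s:|s-t|\le c\lambda(t)\}$ they satisfy
\[
\frac13\le\frac{|\gamma_1(s)-\gamma_2(s)|}{|\gamma_1(t)-\gamma_2(t)|}\le3,
\qquad
\int_{I_t}\frac{|\dot\gamma_1-\dot\gamma_2|^2}{|\gamma_1-\gamma_2|^2}\,ds\le\frac C{\lambda(t)} .
\]
Hence the flow between any two interior times is a bi-Lipschitz map between the supports of the densities.
\item For distinct $x,y\in\supp\rho_t$,
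\[
|v(t,x)-v(t,y)|\le\frac C{\lambda(t)}\,|x-y|\,\log^{1/4}\Big(e+\frac1{|x-y|}\Big).
\]
\end{enumerate}
\end{theo}

\begin{theo}\label{T3}
Let $d\ge2$ and $T>0$, and let $b:]0,T[\to[0,+\infty]$ be lower semicontinuous with $\int b^2<\infty$. There are $c>0$ and continuous densities $\rho_0,\rho_T$ for which the minimizer has $\rho$ and $v$ continuous on $[0,T]\times\Td$, and has trajectories $\gamma_n\to\gamma$, $\gamma_n\neq\gamma$, with
\[
\liminf_{n\to\infty}\frac{|v(t,\gamma_n(t))-v(t,\gamma(t))|}{|\gamma_n(t)-\gamma(t)|}\ge c\,b(t)\qquad\text{for every }t\in]0,T[ .
\]
\end{theo}

{\it Remark 1.} For $d\le3$ we have $\W(\mu)\le\sum_j2^{-j/2}$, so the minimizer exists and is unique for all data. By Sobolev embedding, $K$ is finite for data in $L^q$ with $q>1$ if $d=4$, and with $q=3d/(2d+4)$ if $d\ge5$. These exponents are optimal. A singularity $|x|^{-4}\log^{-3/2}(1/|x|)$ for $d=4$, or $|x|^{-(2d+4)/3}$ for $d\ge5$, makes $\W$ infinite.

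{\it Remark 2.} Take $b=|t-t_0|^{-1/q}$ with $q>2$ in Theorem \ref{T3}. Then $v(t_0,\cdot)$ is not Lipschitz on $\supp\rho_{t_0}$. By Fatou's lemma, the $L^2$ bound in Theorem \ref{T2} cannot be replaced by an $L^q$ bound, even with a constant depending on the data. For $d=1$ the velocity is Lipschitz (see the end of section 6.2).

{\it Remark 3.} Two points are left open. We do not prove uniqueness when $K=+\infty$, which can occur only for $d\ge4$. And Theorem \ref{T3} shows that the logarithmic factor in Theorem \ref{T2} cannot be dropped, but not that the exponent $1/4$ is the best one.

\section{Finiteness of the action}

We prove here point 2 of Theorem \ref{T1}. Constants depend on $d$ and $T$. Let $k(s)=\int_{\min(s,1)}^1r^{1-d}dr$. We have $k(s/2)\le C(1+k(s))$. Since $\|\nabla p\|_2^2=-\iint G(x-y)\,d\rho\,d\rho$, the behaviour of $G$ at the origin gives
\begin{equation}\label{coul}
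1+\|\nabla p\|_2^2\simeq1+\iint k(|x-y|)\,d\rho(x)\,d\rho(y).
\end{equation}

\subsection{Existence of an admissible path}

It is enough to join a measure $\mu$ to the Lebesgue measure in time $1$ with action at most $C\W(\mu)$. Two such paths can then be rescaled in time and concatenated. For $0<R\le1$ let
\[
U(x,R)=1+\int k(\max\{|x-y|,R\})\,d\mu(y)=1+\int_R^1\mu(B(x,r))\,r^{1-d}dr .
\]
Define $R(t,x)$ by $t=\int_0^RU(x,r)^{-1/2}dr$ until it reaches $1$, which happens at a time $t\le1$, and put $R=1$ afterwards. Let $\Pi$ be the law of
\[
\gamma(t)=x+R(t,x)z,
\]
where $x$ has law $\mu$ and $z$ is independent and uniform in $[-\frac12,\frac12]^d$. Then $\gamma(1)$ is uniform on $\Td$.

Consider two particles $x+Rz$ and $y+R'z'$, where by symmetry $R\ge R'$. If $|x-y|\ge2\sqrt d\,R$, their distance is at least $|x-y|/2$. Otherwise we use that the mean over $z$ of $k(|x+Rz-y'|)$ is at most $C(1+k(R))$ for every $y'$. In both cases the mean of $k$ at their distance is at most $C(1+k(\max\{|x-y|,R\}))$. By (\ref{coul}),
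\[
\|\nabla p_t\|_2^2\le C\int U(x,R(t,x))\,d\mu(x).
\]
As $\dot R^2=U$ while $R<1$, and $U(x,1)=1$, the action is at most $C\int\!\int_0^1\sqrt{U(x,R)}\,dR\,d\mu(x)$.

For $2^{-j-1}\le R\le2^{-j}$ we have $\sqrt U\le1+C\sum_{i\le j}2^{i(d-2)/2}\mu(B(x,2^{-i}))^{1/2}$. Hence
\[
\int_0^1\sqrt{U(x,R)}\,dR\le1+C\sum_{i\ge0}2^{i(d-4)/2}\mu(B(x,2^{-i}))^{1/2}.
\]
Finally, with $3Q$ the union of $Q$ and its neighbours,
\[
\int\mu(B(x,2^{-i}))^{1/2}d\mu(x)\le\sum_{Q\in\mathcal D_i}\mu(3Q)^{3/2}\le C\sum_{Q\in\mathcal D_i}\mu(Q)^{3/2}.
\]
This proves the upper bound.

\subsection{Necessity of the condition}

Let $\Pi$ have finite action and put $\mu=\rho_0$. Let $\tau_j(\gamma)$ be the first time at which the lifted curve satisfies $|\gamma(t)-\gamma(0)|=2^{-j}$, and $\tau_j=T$ if there is none. In the first case $\int_{\tau_{j+1}}^{\tau_j}|\dot\gamma|^2\ge4^{-j-1}/\tau_j$. These intervals do not overlap, so
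\[
\sum_j\frac{4^{-j}}{\tau_j(\gamma)}\le C\Big(1+\int_0^T|\dot\gamma|^2\Big).
\]
For $Q\in\mathcal D_j$ with $\mu(Q)>0$, let $\tau_Q>0$ be a median of $\tau_j$ given $\gamma(0)\in Q$. At least half of the mass leaving from $Q$ has $\tau_j\le\tau_Q$. Therefore
\begin{equation}\label{kin}
\sum_Q\mu(Q)\,\ell_Q^2/\tau_Q\le C(1+\A(\Pi)).
\end{equation}
At least half of it has $\tau_j\ge\tau_Q$, and so stays in a set of diameter $(2+\sqrt d)2^{-j}$ up to time $\tau_Q$. Thus
\[
\sum_{Q\in\mathcal D_j,\ \tau_Q\ge t}\mu(Q)^2\le4\,(\rho_t\otimes\rho_t)\big\{|x-y|\le(2+\sqrt d)2^{-j}\big\}.
\]
Multiply by $2^{j(d-2)}$, sum over $j$, use (\ref{coul}) and integrate in time. This gives
\begin{equation}\label{pot}
\sum_Q\mu(Q)^2\,\ell_Q^{2-d}\,\tau_Q\le C(1+\A(\Pi)).
\end{equation}
The Cauchy--Schwarz inequality applied to (\ref{kin}) and (\ref{pot}) yields $\W(\rho_0)\le C(1+\A(\Pi))$. Reversing time gives the same bound for $\rho_T$. \hfill$\Box$

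\section{Variations near a calibrated curve}

\subsection{Outline}

The following computation is only a guide. For a smooth solution, $A=Dv$ is symmetric and satisfies $\dot A+A^2=-D^2p$ along trajectories. Taking the trace bounds $A$ in $L^2_{loc}(dt)$. The equation then bounds the tidal field $D^2p$ in $H^{-1}_{loc}(dt)$, although $D^2p$ need not be bounded. We shall derive this $H^{-1}$ bound, at every length scale, from minimality alone. It makes the tidal force negligible over short times, and the usual non-crossing argument for straight lines then applies.

In sections 4 to 6, constants depend only on $d$ unless otherwise indicated.

\subsection{First consequences of calibration}

\begin{lemme}\label{basic}
Let $\Gamma$ be calibrated for $P$ on $J$, and let $[s,t]\subset J$.
\begin{enumerate}
\item Each $\gamma\in\Gamma$ minimizes $L_{s,t}$ with fixed ends and satisfies $\ddot\gamma=-\nabla P(\cdot,\gamma)$. At interior times $\phi$ is differentiable in $x$ at $\gamma$, and $\nabla\phi(\cdot,\gamma)=\dot\gamma$.
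\item Let $\gamma_1,\gamma_2\in\Gamma$, $h(s)=0$ and $h(t)=\gamma_2(t)-\gamma_1(t)$. Then
\[
L_{s,t}(\gamma_1+h)+L_{s,t}(\gamma_2-h)\ge L_{s,t}(\gamma_1)+L_{s,t}(\gamma_2).
\]
\item If $\Gamma=\supp\Pi$ and $P=p$, then $\Pi$ minimizes the action on $[s,t]$ between $\rho_s$ and $\rho_t$.
\end{enumerate}
\end{lemme}

\begin{proof}
Minimality and point 2 follow at once from (\ref{cal}), and minimality gives the Euler--Lagrange equation. Applying (\ref{cal}) to $\gamma(\tau)+\frac{\tau-s}{t-s}z$ gives
\[
\phi(t,\gamma(t)+z)-\phi(t,\gamma(t))\le\dot\gamma(t)\cdot z+o(|z|).
\]
An interval to the right of $t$ gives the opposite inequality. For point 3, a competitor $\Pi'$ satisfies $\int L_{s,t}\,d\Pi'\ge\int L_{s,t}\,d\Pi$ by (\ref{cal}). It remains to add the time integral of $\frac12\|\nabla p'\|_2^2\ge\frac12\|\nabla p\|_2^2-\int p\,d(\rho'-\rho)$.
\end{proof}

\subsection{The tidal field at scale $r$}

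For $r>0$ put $S_r=D^2(P*\eta_r)$. Let $\Phi$ be the fundamental solution of $\Delta$ in $\R^d$, and set $N=\nabla\Phi*\eta-\nabla\Phi$ and $H=D^3\Phi*\eta$. The kernel $N$ is integrable, and compactly supported by Newton's theorem. Also $|H(z)|\le C(1+|z|)^{-d-1}$. For periodic $P$, comparison of Fourier coefficients gives
\[
\nabla P*\eta_r-\nabla P=r\,N_r*\Delta P,\qquad DS_r=r^{-1}H_r*\Delta P .
\]
So if $|\Delta P|\le1$, then $|\tr S_r|\le1$, and for $|z|\le2r$
\begin{equation}\label{taylor}
\begin{aligned}
|\nabla P(x+z)-\nabla P(x)-S_r(x)z|&\le Cr,\\
|P(x+z)-P(x)-\nabla P(x)\cdot z-\tfrac12S_r(x)z\cdot z|&\le Cr^2 .
\end{aligned}
\end{equation}

\begin{lemme}\label{tidal}
Suppose that $|\Delta P|\le1$ on $[-1,1]\times\Td$ and that $\gamma$ minimizes $L_{-1,1}$ with fixed ends. For every $r>0$, the matrix $S(t)=S_r(t,\gamma(t))$ satisfies
\[
\Big|\int S\,\zeta\,dt\Big|\le C\|\dot\zeta\|_2\qquad\text{for all }\zeta\in H^1_0(-\tfrac12,\tfrac12).
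\]
\end{lemme}

\begin{proof}
Let $\zeta\in H^1_0(-1,1)$ with $\|\zeta\|_\infty=1$, and let $e$ be a unit vector. Compare $\gamma$ with $\gamma+r\zeta e$. The first order terms cancel, and (\ref{taylor}) gives
\[
\int\zeta^2\,Se\cdot e\le\|\dot\zeta\|_2^2+C\le C\|\dot\zeta\|_2^2 .
\]
By homogeneity the outer inequality holds for all $\zeta\in H^1_0(-1,1)$. Apply it to the other vectors of an orthonormal basis containing $e$, and use $\tr S\ge-1$. This gives $\int\zeta^2\,Se\cdot e\ge-C\|\dot\zeta\|_2^2$. Polarizing in $e$ and in $\zeta$, we obtain $|\int S\zeta_1\zeta_2|\le C\|\dot\zeta_1\|_2\|\dot\zeta_2\|_2$. Now take for $\zeta_1$ a fixed function equal to $1$ on $[-\frac12,\frac12]$.
\end{proof}

\subsection{Non-crossing estimate}

\begin{prop}\label{cross}
There is $\delta=\delta(d)\in]0,\frac12]$ with the following property. Let $\{\gamma_1,\gamma_2\}$ be calibrated for $P$ on $[t_0-\ell,t_0+\ell]$, and suppose that $|\Delta P|\le\ell^{-2}$ there. For any lifts of the two curves, $w=\gamma_2-\gamma_1$ satisfies on $I=[t_0-\delta\ell,t_0+\delta\ell]$
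\[
\max_I|w|\le3|w(t_0)|,\qquad\int_I|\dot w|^2\le C\ell^{-1}|w(t_0)|^2 .
\]
\end{prop}

\begin{proof}
Replacing $P$ by $\ell^2P(t_0+\ell t,x)$, we may assume $t_0=0$ and $\ell=1$. Until $\delta$ is fixed, constants do not depend on it. Let $r=\max_I|w|$, which we may assume positive, and let $S=S_r(t,\gamma_1(t))$. By (\ref{taylor}),
\begin{equation}\label{ode}
\ddot w=-Sw+O(r)\quad\text{on }I.
\end{equation}
If $f,g\in H^1(I;\R^d)$ and $f\otimes g$ vanishes at both ends of $I$, Lemma \ref{tidal} gives
\begin{equation}\label{bil}
\Big|\int_ISf\cdot g\Big|\le C\big(\|f\|_\infty\|\dot g\|_2+\|g\|_\infty\|\dot f\|_2\big).
\end{equation}

We first show that $w$ is almost affine. Write $w=a+u$, where $a$ is affine with the same end values $w_\pm=w(\pm\delta)$. Then $\|u\|_\infty\le\delta^{1/2}\|\dot u\|_2$ and $\|\dot w\|_2\le\|\dot u\|_2+Cr\delta^{-1/2}$. Testing (\ref{ode}) with $u$ and using (\ref{bil}), we find
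\[
\|\dot u\|_2^2=\int_I\dot w\cdot\dot u\le Cr\|\dot u\|_2+C\delta^{1/2}\|\dot u\|_2^2 .
\]
For small $\delta$ it follows that
\begin{equation}\label{aff}
\|\dot u\|_2\le Cr,\qquad\|u\|_\infty\le C\delta^{1/2}r,\qquad\|\dot w\|_2\le C\delta^{-1/2}r .
\end{equation}

Next we exchange the curves. Apply point 2 of Lemma \ref{basic} with $h$ affine, $h(-\delta)=0$ and $h(\delta)=w_+$. Expanding around $\gamma_1$ by (\ref{taylor}) gives
\[
0\le\int_I\dot h\cdot(\dot h-\dot w)-\int_ISh\cdot(h-w)+Cr^2 .
\]
The first integral equals $w_+\cdot w_-/(2\delta)$. The second is $O(\delta^{-1/2}r^2)$ by (\ref{bil}) and (\ref{aff}). Hence $w_+\cdot w_-\ge-C\delta^{1/2}r^2$. Also $\max|w_\pm|=\|a\|_\infty\ge(1-C\delta^{1/2})r$. Therefore
\[
|a(0)|^2=\tfrac14|w_++w_-|^2\ge(\tfrac14-C\delta^{1/2})r^2 .
\]
Fixing $\delta$ small enough, we get $|w(0)|\ge r/3$. The second estimate then follows from (\ref{aff}).
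\end{proof}

\section{Existence of a solution: a regularized interaction}

In this section we construct $\Pi$ and prove point 1 of Theorem \ref{T2}. The data are arbitrary.

\subsection{Construction of approximate solutions}

For small $\eps>0$, let $\A_\eps$ be obtained from $\A$ by replacing $\nabla p_t$ with $\nabla p_t*\eta_\eps$. The new potential term is bounded and weakly continuous. The kinetic term is lower semicontinuous, with weakly compact sublevel sets. So $\A_\eps$ has a minimizer $\Pi_\eps$ with end marginals $\rho_0,\rho_T$. Let $\rho^\eps_t$ be its marginals, and set
\[
f=\rho^\eps*\eta_\eps*\eta_\eps,\qquad P_\eps=G*f,\qquad\Delta P_\eps=f-1 .
\]

We claim that $\supp\Pi_\eps$ is calibrated for $P_\eps$ on $[0,T]$. Differentiating $\A_\eps$ along $(1-s)\Pi_\eps+s\Pi'$ shows that $\Pi_\eps$ minimizes $\int L_{0,T}\,d\Pi'$ for the given end marginals, where $L$ is formed with $P_\eps$. Apply Kantorovich duality \cite[Theorem 5.10]{Vi} to the continuous cost $\min\{L_{0,T}(\gamma):\gamma(0)=x,\ \gamma(T)=y\}$. It gives continuous $\psi_0,\psi_T$ with
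\[
\psi_T(\gamma(T))-\psi_0(\gamma(0))\le L_{0,T}(\gamma)
\]
for all $\gamma$, and with equality $\Pi_\eps$-almost everywhere. By lower semicontinuity, equality holds on $\supp\Pi_\eps$. Define
\begin{equation}\label{lax}
\phi_\eps(t,x)=\min\{\psi_0(\gamma(0))+L_{0,t}(\gamma):\gamma(t)=x\}.
\end{equation}
This function satisfies (\ref{cal}), equals $\psi_0$ at time $0$, and is at least $\psi_T$ at time $T$. So for $\gamma\in\supp\Pi_\eps$, (\ref{cal}) is an equality on $[0,T]$, and hence on every subinterval.

\subsection{Proof of the $L^\infty$ bound}

\begin{prop}\label{dens}
$\|f(t)\|_\infty\le C\lambda(t)^{-2}$ for all $t\in]0,T[$.
\end{prop}

\begin{proof}
The function $M(t)=\|f(t)\|_\infty\ge1$ is continuous on $[0,T]$. Let $\lambda^2M$ attain its maximum at $t_0$, and write $\lambda_0,M_0$ for the values there. We may assume $\lambda_0^2M_0\ge1$. Then $\ell=(4M_0)^{-1/2}\le\lambda_0/2$, and $|\Delta P_\eps|\le M\le4M_0=\ell^{-2}$ on $[t_0-\ell,t_0+\ell]$.

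Some ball $B(x_0,\eps)$ has $\rho^\eps_{t_0}$-measure at least $cM_0\eps^d$. Choose $\gamma\in\supp\Pi_\eps$ with $\gamma(t_0)$ in this ball. By Proposition \ref{cross}, all the mass of the ball stays within $6\eps$ of $\gamma(t)$ for $|t-t_0|\le\delta\ell$. With $R=14\eps$ we obtain
\begin{equation}\label{low}
\int_{B(\gamma(t),R/2)}f(t)\ge cM_0R^d\qquad\text{for }|t-t_0|\le\delta\ell .
\end{equation}

The mean of $P_\eps$ on a sphere $\partial B(x,s)$ exceeds $P_\eps(x)$ by
\[
\int_0^s\frac{\sigma}{d\,|B_\sigma|}\int_{B(x,\sigma)}(f-1)\,d\sigma\ \ge\ -\frac{s^2}{2d}+c\,s^{2-d}\int_{B(x,s/2)}f .
\]
Let $\zeta$ equal $1$ for $|t-t_0|\le\lambda_0/2$, vanish for $|t-t_0|\ge\lambda_0$, and be affine in between. Average the inequality $L_{0,T}(\gamma+\zeta z)\ge L_{0,T}(\gamma)$ over $|z|=R$. The term linear in $z$ disappears, leaving
\[
cR^{2-d}\int_{|t-t_0|\le\lambda_0/2}\int_{B(\gamma(t),R/2)}f\ \le\ \frac{R^2}2\int\dot\zeta^2+\frac{R^2\lambda_0}d\ \le\ \frac{3R^2}{\lambda_0}.
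\]
Together with (\ref{low}) this gives $\ell M_0\le C/\lambda_0$, that is, $\lambda_0^2M_0\le C$.
\end{proof}

\subsection{Convergence of the approximate solutions}

Since $|\nabla G(z)|\le C|z|^{1-d}$ and $f$ has mass one,
\[
\|\nabla P_\eps(t)\|_\infty\le CM(t)^{1-1/d}\le C\lambda(t)^{-2+2/d}.
\]
On a fixed interval $[s,t]\subset]0,T[$, a minimizer of $L_{s,t}$ has bounded kinetic energy, by comparison with a segment. Its acceleration is bounded too, and hence so is its speed, uniformly in $\eps$. This has two consequences.

First, the dynamic programming principle for (\ref{lax}) shows in the usual way that the $\phi_\eps$ are uniformly Lipschitz on compact subsets of $]0,T[\times\Td$. We normalize them by $\phi_\eps(T/2,0)=0$.

Second, every $\gamma\in\supp\Pi_\eps$ satisfies
\[
|\dot\gamma(t)|\le C(d,T)+C\Big|\int_{T/2}^t\lambda^{-2+2/d}\Big| ,
\]
and the right hand side is integrable on $]0,T[$. So these curves lie in a fixed compact subset of $C([0,T];\Td)$, and they are bounded in $C^2_{loc}(]0,T[)$.

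Along a subsequence, $\Pi_\eps$ therefore converges weakly to a compactly supported $\Pi$ with end marginals $\rho_0,\rho_T$, and $\phi_\eps\to\phi$ locally uniformly. Proposition \ref{dens} gives $\|\rho_t\|_\infty\le C\lambda(t)^{-2}$, and also $P_\eps\to p$ locally uniformly. Each curve of $\supp\Pi$ is a limit of curves of $\supp\Pi_\eps$, and the convergence holds in $C^1_{loc}$. Thus (\ref{cal}) and its equality case pass to the limit, and $\Pi$ is a calibrated solution. Since $\supp\Pi$ is compact, $\supp\rho_t=\{\gamma(t):\gamma\in\supp\Pi\}$.

If $K<\infty$, then $\A_\eps\le\A$ gives $\A_\eps(\Pi_\eps)\le K$. Lower semicontinuity of the kinetic term, and Fatou's lemma for the Fourier series of the potential term, give $\A(\Pi)\le\liminf\A_\eps(\Pi_\eps)$. So $\Pi$ is a minimizer.

\section{Regularity properties and uniqueness}

\subsection{Bi-Lipschitz flow: proof of point 2 of Theorem \ref{T2}}

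Fix $t_0\in]0,T[$. By point 1, we can choose $\ell=c_1\lambda(t_0)$, with $c_1=c_1(d)\le1/4$, so that $\rho\le\ell^{-2}$ and $|\Delta p|\le\ell^{-2}$ on $[t_0-2\ell,t_0+2\ell]$. Let $I=[t_0-\delta\ell,t_0+\delta\ell]$ and $s\in I$. Apply Proposition \ref{cross} at $t_0$ and at $s$, each time with lifts that realize the distance at that time. This gives the two-sided bound on $|\gamma_1(s)-\gamma_2(s)|$, together with
\begin{equation}\label{l2}
\int_I|\dot\gamma_1-\dot\gamma_2|^2\le C\ell^{-1}|\gamma_1(t_0)-\gamma_2(t_0)|^2 .
\end{equation}
Point 2 follows with $c=\delta c_1$, since any compact subinterval of $]0,T[$ is covered by finitely many intervals $I_t$.

\subsection{Modulus of continuity: proof of point 3 of Theorem \ref{T2}}

Let $x=\gamma_1(t_0)$ and $y=\gamma_2(t_0)$ be distinct. Put $r=3|x-y|$ and $\Lambda=\log(e+1/r)$. Rescale time as in Proposition \ref{cross}, so that $I=[-\delta,\delta]$ and $P=\ell^2p$. Then
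\[
S(t)=S_r(t,\gamma_1(t))=\ell^2\int(D^2G*\eta_r)(\gamma_1(t)-\gamma(t))\,d\Pi(\gamma).
\]
The kernel $D^3G*\eta_r$ is the periodization of $r^{-1}H_r$, so it is bounded by $C(r+|z|)^{-d-1}$. Differentiate $S$ in time. Minkowski's inequality, point 2 and (\ref{l2}) give
\[
\|\dot S\|_{L^2(I)}\le C\ell^2\int\frac{|x-z|}{(r+|x-z|)^{d+1}}\,d\rho_{t_0}(z)\le C\int_{\Td}\frac{dz}{(r+|z|)^d}\le C\Lambda .
\]

We interpolate between this bound and Lemma \ref{tidal}. Let $\sigma=\frac\delta2\Lambda^{-1/2}$ and $|t|\le\delta/2$. Let $\zeta$ be the tent function of integral $1$ supported in $[t-\sigma,t+\sigma]$. Then
\[
|S(t)|\le\Big|\int S\zeta\Big|+\sigma^{1/2}\|\dot S\|_2\le C\big(\sigma^{-3/2}+\sigma^{1/2}\Lambda\big)\le C\Lambda^{3/4}.
\]
Choose the lift $w=\gamma_2-\gamma_1$ with $|w(0)|=|x-y|$. Then $|w|\le r$ on $I$, and (\ref{taylor}) gives $|\ddot w|\le C\Lambda^{3/4}r$ for $|t|\le\delta/2$. Since $\|\dot w\|_{L^2(I)}\le Cr$,
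\[
|\dot w(0)|\le\sigma^{-1/2}\|\dot w\|_2+\sigma\max_{[0,\sigma]}|\ddot w|\le C\Lambda^{1/4}r .
\]
In the original time variable this is point 3. For $d=1$ we have $|S|=|\tr S|\le1$, and the last step with $\sigma=\delta/2$ gives a Lipschitz bound. \hfill$\Box$

\subsection{Uniqueness of the minimizer}

Let $K<\infty$ and let $\Pi'$ be another minimizer. The potential term is strictly convex in $\rho$, so $\Pi'$ has the same marginals as $\Pi$, and $(\Pi+\Pi')/2$ is also a minimizer. The equality case in Jensen's inequality, applied to this average, shows that $\Pi'$-almost every curve solves $\dot\gamma=v(t,\gamma)$. Such a curve stays in $\supp\rho_t$, first for rational $t$ and then for all $t$ by continuity. The modulus in point 3 satisfies Osgood's condition, so the curve is determined by $\gamma(T/2)$. Hence $\Pi'=\Pi$. By section 1.4, the solution of Problem \ref{pb} is unique as well. This completes the proof of Theorem \ref{T1}. \hfill$\Box$

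\section{A non-Lipschitz minimizer: Proof of Theorem \ref{T3}}

\subsection{Outline}

We start from a smooth solution that is empty near a particle at rest, and add light rings of matter around this particle at smaller and smaller scales. Each ring changes the tidal field at the centre by a small function of time. As long as the centre is being sheared, these functions are dense in $C[0,T]$. We can therefore steer the shear towards $b$.

It suffices to treat $d=2$, since the solution can be taken independent of the other variables.

\subsection{A class of smooth solutions}

Let $\mathcal C$ be the set of smooth solutions on $[0,T]\times\mathbb T^2$ of
\[
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=\nabla\phi,\qquad\partial_t\phi+\tfrac12|\nabla\phi|^2+p=0,\qquad p=G*\rho,
\]
such that $\rho_t$ is a probability density vanishing near $x=0$, $\rho$ and $\phi$ are even in $x_1$ and in $x_2$, and $Dv(0,0)=\operatorname{diag}(-1,0)$. The integral curves of $v$ are calibrated by $\phi$ on $[0,T]$.

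Let $X(t,a)$ be the flow of $v$. By symmetry the origin is at rest, and
\[
DX(t,0)=F=\operatorname{diag}(F_1,F_2),\qquad Dv(t,0)=\operatorname{diag}(A_1,A_2),\qquad A_i=\dot F_i/F_i .
\]
Put $\Sigma(t)=(\partial_{11}-\partial_{22})p(t,0)$. Since $\Delta p(t,0)=-1$,
\begin{equation}\label{F}
\ddot F_1=\tfrac{1-\Sigma}2F_1,\qquad\ddot F_2=\tfrac{1+\Sigma}2F_2,\qquad F(0)=\mathrm{Id},\quad\dot F(0)=\operatorname{diag}(-1,0).
\end{equation}
These equations define $F$ for any $\Sigma\in C[0,T]$. Consider the open set of those $\Sigma$ for which $F_1,F_2>0$ and $A_1<A_2$ on $[0,T]$. Let $\mathcal O$ be its connected component containing the constant $-1$.

The class $\mathcal C$ contains a solution with $\Sigma=-1$. Indeed, let $m$ be a smooth even probability density on $\mathbb T$ vanishing near $0$. Take $\rho_0=m(a_1)$ and
\[
X_1=e^{-t}a_1+(1-e^{-t})\int_0^{a_1}m,\qquad X_2=a_2 .
\]
This is a flow of diffeomorphisms, and $\ddot X_1=X_1-\int_0^{a_1}m=-\partial_1p(t,X)$. Near the origin, $X=(e^{-t}a_1,a_2)$.

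\subsection{Adding one ring}

Call $g$ a \emph{profile} if $g\in C_c^\infty(\R^2\setminus\{0\})$, $g\ge0$, and $g$ is even in each variable. Identify $\R^2$ with $\mathbb C$. Let $\kappa(z)=-\frac1\pi\operatorname{Re}z^{-2}$, so that $(\partial_{11}-\partial_{22})G-\kappa$ is bounded near $0$. Define
\[
\mathcal T_Fg(t)=\int\kappa(F(t)y)\,g(y)\,dy .
\]

\begin{lemme}\label{dense}
If $F\in C^1$ has $F_1,F_2>0$ and $A_1<A_2$ on $[0,T]$, then the functions $\mathcal T_Fg$, with $g$ a profile, are dense in $C[0,T]$.
\end{lemme}

\begin{proof}
Let $\alpha=(F_1+F_2)/2$ and $\nu=(F_2-F_1)/(F_1+F_2)\in]-1,1[$. For $y=se^{i\vartheta}$ we have $Fy=\alpha se^{i\vartheta}(1-\nu e^{-2i\vartheta})$, so
\[
\kappa(Fy)=-\frac1{\pi\alpha^2s^2}\sum_{n\ge1}n\nu^{n-1}\cos2n\vartheta .
\]
Take $g=\chi(s)\big(c_0+\sum_{n=1}^Nc_n\cos2n\vartheta\big)$, where $0\le\chi\in C_c^\infty(0,\infty)$ and $\int\chi\,ds/s=1$. This is a profile when $c_0$ is large, and $\mathcal T_Fg=-\alpha^{-2}\sum_{n=1}^Nnc_n\nu^{n-1}$. The condition $A_1<A_2$ makes $\nu$ strictly increasing. By Weierstrass' theorem, polynomials in $\nu$ are dense.
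\end{proof}

\begin{lemme}\label{ring}
Given $M\ge1$ and a profile $g$, there are $\eps_0,C_0>0$, depending only on $M,g,T$, with the following property. Let $(\bar\rho,\bar\phi)\in\mathcal C$ satisfy $\|\bar\rho\|_\infty+\|D\bar v\|_\infty\le M$, and let $0<\eps\le\eps_0$. For all small $r$, the initial data
\[
\phi_0=\bar\phi_0,\qquad\rho_0=\Big(1-\eps r^2\int g\Big)\bar\rho_0+\eps g(x/r)
\]
give a solution in $\mathcal C$ such that:
\begin{enumerate}
\item $\|\rho-\bar\rho\|_\infty+\|Dv-D\bar v\|_\infty\le C_0\eps$;
\item as $r\to0$, $v\to\bar v$ uniformly, and $(\rho,Dv)\to(\bar\rho,D\bar v)$ uniformly on $[0,T]\times\{|x|\ge R\}$ for each $R>0$;
\item $\|\Sigma-\bar\Sigma-\eps\mathcal T_{\bar F}g\|_\infty\le C_0\eps^2$.
\end{enumerate}
\end{lemme}

\begin{proof}
Here $C$ depends only on $M,g,T$, while $\bar C$ may also depend on the barred solution and on $R$. In the unknowns $(\rho,v,Dv)$ the system consists of transport equations with sources of order zero. By the classical energy method \cite[Chapter 2]{Maj}, there is a unique smooth local solution, which persists while $\|\rho\|_{H^2}+\|v\|_{H^3}$ is bounded. It keeps the symmetries, the potential form of $v$ and the vacuum near the origin.

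Put $\sigma=\rho-\bar\rho$, $u=v-\bar v$, $q=p-\bar p$, $\bar A=D\bar v$, $B=Du$ and $D_t=\partial_t+v\cdot\nabla$. Then
\begin{equation}\label{pert}
\begin{aligned}
D_t\sigma&=-\sigma\tr(\bar A+B)-\bar\rho\tr B-u\cdot\nabla\bar\rho,\\
D_tB&=-\bar AB-B\bar A-B^2-D^2q-u\cdot\nabla\bar A .
\end{aligned}
\end{equation}
We use the norm $\|h\|_{(r)}=\sum_{j=0}^2r^{j-1}\|D^jh\|_2$, which is the $H^2$ norm of $h(r\,\cdot)$. Uniformly in $r\le1$, it controls $\|h\|_\infty$, it is an algebra norm, and $\|D^2h\|_{(r)}\le C\|\Delta h\|_{(r)}$. Multiplication by a fixed smooth function $\bar f$ has norm at most $C\|\bar f\|_\infty+C_{\bar f}\,r$. The usual $H^2$ transport estimate, which uses $H^1\subset L^4$, reads
\begin{equation}\label{trans}
\tfrac d{dt}\|h\|_{(r)}\le C\big(M+\bar Cr+\|B\|_{(r)}\big)\|h\|_{(r)}+\|D_th\|_{(r)} .
\end{equation}

\emph{Point 1.} Let
\[
E=\|\sigma\|_{(r)}+\|B\|_{(r)}+r^{-3/2}\big(\|u\|_2+\|\nabla q\|_2\big).
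\]
From the definition of $E$ and Poincar\'e's inequality,
\begin{equation}\label{lower}
\|u\|_{(r)}+\|\nabla q\|_{(r)}+\|q\|_{(r)}\le Cr^{1/2}E .
\end{equation}
We have $D_tu=-\bar Au-\nabla q$ and $\frac12\frac d{dt}\|\nabla q\|_2^2=-\int\nabla q\cdot(\sigma\bar v+\rho u)$. Moreover, writing $\sigma=\Delta q$ and integrating by parts, $|\int\sigma\nabla q\cdot\bar v|\le CM\|\nabla q\|_2^2$. Combining these facts with (\ref{pert}), (\ref{trans}) and (\ref{lower}) gives
\[
\dot E\le C(M+\bar Cr^{1/2}+E)E .
\]
At time $0$ we have $u=0$, $\|\sigma\|_{(r)}\le C\eps+\bar Cr$ and $\|\nabla q\|_2\le C\|\sigma\|_{8/7}\le\bar Cr^{7/4}$. So $E(0)\le C\eps$ for small $r$. If $\eps_0$ is small, the solution therefore exists on $[0,T]$ with $E\le C\eps\le1$.

\emph{Point 2.} The convergence of $v$ follows from (\ref{lower}). Let $\omega$ be a smooth function transported by $\bar v$, equal to $0$ near $x=0$ and to $1$ for $|x|\ge R$. Then $D_t\omega=u\cdot\nabla\omega$. By (\ref{lower}),
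\[
\|\omega D^2q\|_{(r)}\le\|D^2(\omega q)\|_{(r)}+\bar Cr^{1/2}\le C\|\omega\sigma\|_{(r)}+\bar Cr^{1/2}.
\]
Multiply (\ref{pert}) by $\omega$ and use (\ref{trans}). The quantity $E'=\|\omega\sigma\|_{(r)}+\|\omega B\|_{(r)}$ then satisfies $\dot E'\le CE'+\bar Cr^{1/2}$. For small $r$ the ring lies in $\{\omega=0\}$ at time $0$, so $E'(0)\le\bar Cr$. Hence $E'\le\bar Cr^{1/2}$.

\emph{Point 3.} Choose $R$ such that $\bar\rho=0$ on $[0,T]\times B(0,2R)$. We have $\Sigma=\int\rho\,(\partial_{11}-\partial_{22})G$. By point 2, the part of this integral outside $B(0,R)$ tends to $\bar\Sigma$. For small $r$, the matter inside $B(0,R)$ is exactly the ring. With $Y(t,y)=X(t,ry)/r$, it contributes
\[
\eps\int\kappa(Y(t,y))\,g(y)\,dy+O(r^2).
\]
Since $v(t,0)=0$, point 1 gives $\dot Y=\bar A(t,0)Y+O((C\eps+\bar Cr)|Y|)$ for $y\in\supp g$. Thus $|Y|\ge1/C$ and $|Y-\bar Fy|\le C\eps+\bar Cr$, and point 3 follows for small $r$.
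\end{proof}

\subsection{Control of the tidal field}

\begin{prop}\label{steer}
Let $(\bar\rho,\bar\phi)\in\mathcal C$ with $\bar\Sigma\in\mathcal O$. Let $\Sigma^*\in\mathcal O$ and $\theta>0$. There is a solution in $\mathcal C$ with $\phi_0=\bar\phi_0$ and
\[
\|\Sigma-\Sigma^*\|_\infty\le\theta,\qquad\|\rho-\bar\rho\|_\infty+\|v-\bar v\|_\infty\le\theta .
\]
\end{prop}

\begin{proof}
Join $\bar\Sigma$ to $\Sigma^*$ by a polygonal line $(\Sigma^s)_{0\le s\le1}$ in $\mathcal O$. Its derivative takes constant values $h_1,\dots,h_n$ on $n$ intervals of equal length. Let $\mathcal N$ be the closed $\theta$-neighbourhood of the line. After reducing $\theta$, the functions $F_i$ and $A_2-A_1$ are bounded below by a positive constant on $\mathcal N$.

By (\ref{F}), the matrices $F$ associated with $\mathcal N$ have compact closure in $C^1$, and Lemma \ref{dense} applies at each point of this closure. So there is a finite set $\mathcal G$ of profiles such that, for each such $F$ and each $i$, some $g\in\mathcal G$ satisfies $\|\mathcal T_Fg-h_i\|_\infty\le\theta/2$.

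Let $M_1$ bound $\|D\bar v\|_\infty$ and the norm of $\operatorname{diag}(A_1,A_2)$ on $\mathcal N$, and put $M=M_1+\|\bar\rho\|_\infty+2$. Take $\eps_0,C_0$ valid for $M$ and all of $\mathcal G$. Choose $\eps\le\eps_0$ such that $1/\eps$ is a multiple of $n$ and $(C_0+2)\eps\le\min\{1,\theta/4\}$. For $0\le j\le1/\eps$ we construct solutions, numbered by $j$ and starting from the barred one, such that
\begin{gather*}
\|\Sigma_j-\Sigma^{j\eps}\|_\infty\le j\eps\theta,\qquad\|v_j-\bar v\|_\infty\le j\eps^2,\\
\|\rho_j-\bar\rho\|_\infty\le C_0\eps+j\eps^2,\qquad\|Dv_j\|_\infty\le M_1+(C_0+1)\eps+j\eps^2 .
\end{gather*}

Suppose these hold at step $j$. Then $\Sigma_j\in\mathcal N$, and Lemma \ref{ring} applies with the bound $M$. Use it with the profile in $\mathcal G$ that approximates the current $h_i$. By its point 3, the error on $\Sigma$ grows by at most $\eps\theta/2+C_0\eps^2\le\eps\theta$.

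Choose $R$ such that $\rho_j=\bar\rho=0$ and $|Dv_j|\le M_1+\eps$ on $[0,T]\times B(0,R)$. Inside this ball, the last two bounds for $j+1$ follow from point 1 of the lemma. Outside it they follow from point 2 when $r$ is small, and so does the bound on $v_{j+1}-\bar v$. The solution of index $1/\eps$ has the required properties.
\end{proof}

\subsection{Conclusion of the proof}

Let $\beta\in C_c^\infty(0,T)$ satisfy $\beta\ge0$ and $\|\beta\|_2\le c_0$. If $c_0=c_0(T)$ is small, Gronwall's lemma shows that the solution of
\[
\dot y=y-\tfrac12y^2-\beta-\tfrac12\beta^2,\qquad y(0)=0,
\]
satisfies $|y|\le1$ on $[0,T]$. Put $A_1=(y-2-\beta)/2$ and $A_2=(y+\beta)/2$. Then
\[
\dot A_1+A_1^2+\dot A_2+A_2^2=1,\qquad A_2-A_1=1+\beta,\qquad A_1\le-\tfrac12(1+\beta).
\]
So $A_1,A_2$ are the functions that (\ref{F}) associates with $\Sigma_\beta=1-2(\dot A_1+A_1^2)$. The path $s\mapsto\Sigma_{s\beta}$ starts at $-1$, which shows that $\Sigma_\beta\in\mathcal O$.

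Choose $c>0$ with $\|2cb\|_2\le c_0$. As $b$ is lower semicontinuous, there are $\beta_n\in C_c^\infty(0,T)$ with $0\le\beta_n\le2cb$ and $\beta_n\to2cb$ pointwise. We build solutions $(\rho^n,\phi^n)\in\mathcal C$ with tidal field in $\mathcal O$, starting from the example of section 7.2.

Given the solution of index $n-1$, apply Proposition \ref{steer} with target $\Sigma_{\beta_n}$, accurately enough that $A_1\le-\beta_n/2-1/3$. Then apply Lemma \ref{ring} once more, with a profile that is positive at $(1,0)$, a very small $\eps$, and a small $r<1/n$. Call the result $(\rho^n,\phi^n)$ and put $a_n=(r,0)$. The trajectory $X^n(\cdot,a_n)$ stays on the first axis, within $O(r)$ of the origin. On that part of the axis $\partial_1v_1^n<-\beta_n/2$, by point 1 of the lemma. Therefore, on $[0,T]$,
\begin{equation}\label{strict}
\rho^n(0,a_n)>0,\qquad|X^n(t,a_n)|>0,\qquad|\dot X^n(t,a_n)|>\tfrac12\beta_n(t)\,|X^n(t,a_n)| .
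\end{equation}

At each stage $\|\rho^n-\rho^{n-1}\|_\infty+\|v^n-v^{n-1}\|_\infty$ can be made as small as we wish. Since $v^{n-1}$ is Lipschitz, the same is true of the uniform distance between $(X^n,\dot X^n)$ and $(X^{n-1},\dot X^{n-1})$. Let these distances decrease so fast that $\rho^n,v^n,X^n,\dot X^n$ converge uniformly, to limits $\rho,v,X,\dot X$, and that for every $n$ the strict inequalities (\ref{strict}) hold for $\rho$ and $X$.

Then $p^n$ converges uniformly. So does $\phi^n$, because $\nabla\phi^n=v^n$ and $\partial_t\phi^n(t,0)=-p^n(t,0)$. Let $\Pi$ be the image of $\rho_0$ under $a\mapsto X(\cdot,a)$. Its marginals are the $\rho_t$, and its support is calibrated for $p$ on all of $[0,T]$. By point 3 of Lemma \ref{basic}, it is the minimizer between the continuous densities $\rho_0$ and $\rho_T$.

The curves $\gamma_n=X(\cdot,a_n)$ belong to $\supp\Pi$, because $\rho(0,a_n)>0$. They converge to $\gamma=X(\cdot,0)\equiv0$, which is thus a trajectory too. Finally (\ref{strict}) gives
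\[
\liminf_{n\to\infty}\frac{|v(t,\gamma_n(t))-v(t,0)|}{|\gamma_n(t)|}\ge\lim_{n\to\infty}\frac{\beta_n(t)}2=c\,b(t)
\]
for every $t\in]0,T[$. This proves Theorem \ref{T3}. \hfill$\Box$

\end{document}
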